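\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\so}{\mathsf{o}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\reg}{\Gamma_{\mathrm{reg}}}
\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{remarks}[claim]{Remarks}
\newenvironment{proof}[1][Proof]{\noindent\textsl{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Strong $\delta$ interaction on a rough surface: the limit of the eigenvalues and the exact order of the remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}
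\maketitle

\begin{quote}
{\small {\bf Abstract.} We consider $-\Delta-\alpha\delta(x-\Gamma)$ in $L^2(\R^3)$, where $\Gamma$ is a compact or infinite surface which is uniformly $C^1$, or merely Lipschitz with a small constant. With no further assumption we prove that the min-max values satisfy $\lambda_j(\alpha)+\frac14\alpha^2\to\mu_j\in[-\infty,\infty)$, where $\mu_j$ belongs to the comparison form $-\Delta_\Gamma+K-M^2$. Whenever the limit is finite, the remainder is bounded from below by $-C\alpha^{-2}$. If the curvature is uniformly locally in $L^q$, $q>2$, the remainder for isolated eigenvalues is comparable, up to $\cO(\alpha^{-2})$, to a squared $L^2$ modulus of continuity of the curvature at the scale $1/\alpha$. For $H^1$ curvature it is $\cO(\alpha^{-2})$, which is optimal. The formula was known for $C^4$ surfaces, with the error $\cO(\alpha^{-1}\log\alpha)$.}
\end{quote}

\section{Introduction}

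An attractive $\delta$ interaction supported by a surface $\Gamma\subset\R^3$ models a thin film out of which a quantum particle can leak \cite{Ex2}. If the coupling $\alpha$ is strong, the particle stays close to $\Gamma$ and feels the curvature as an effective potential. This was made precise for planar loops in \cite{EY}. For surfaces, Exner and Kondej \cite{EK} proved that
\begin{equation}\label{old}
\lambda_j(\alpha)=-\tfrac14\alpha^2+\mu_j+\cO(\alpha^{-1}\log\alpha),
\end{equation}
where $\mu_j$ are the eigenvalues of a Schr\"odinger operator on $\Gamma$. Their surface is $C^4$ and asymptotically planar, and it has a global normal parameterization with a uniformly elliptic metric. The formula was extended to compact surfaces \cite{Ex1} and to surfaces with a boundary \cite{DEKP}, with the same smoothness and the same error term; see also the survey \cite{Ex3}.

Less is known about non-smooth supports, as is pointed out in \cite{BCP}. Corners and cusps can change the leading term; they are treated in \cite{BP} and, for planar curves, in \cite{FP,BKP}. We know of no published result on the second term for surfaces between a corner and $C^4$, and of none on the true size of the remainder. These are the two questions studied here. We do not address the existence of bound states at a fixed coupling, for which see \cite{EKL,KK}.

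The proofs of (\ref{old}) use coordinates in a layer around $\Gamma$. These require bounded curvature, and they bring its derivatives into the operator. A second obstacle is specific to surfaces. Square integrable curvature produces an $L^1$ potential, which is critical in two dimensions. The comparison operator may then be unbounded from below, or bounded with no margin to absorb errors.

We therefore work on the surface itself, with the Birman--Schwinger operator of \cite{BEKS}. We write it as a nonlocal Schr\"odinger operator whose potential is given by an exact formula, essentially quadratic in the oscillation of the normal. Its kinetic part converges as in Bourgain, Brezis and Mironescu \cite{BBM}. The main point is that the error in the potential is, to leading order, a variance. It has a sign, and it dominates the nonlinear terms by a discrete Gagliardo--Nirenberg inequality. The idea of reading the rate of a nonlocal approximation from the deficit in Jensen's inequality along segments is found in \cite{CNP}, and a related expansion of a Yukawa energy of planar sets in \cite{MNS}. The local estimates are proved in the appendix.

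\section{Main results}\label{main}

Let $H_\alpha$, $\alpha>0$, be the self-adjoint realization of $-\Delta-\alpha\delta(x-\Gamma)$ described in Sec.~\ref{ham}. We denote its min-max values by $\lambda_j(\alpha)$. They are the eigenvalues below the essential spectrum, followed by its threshold if these are finitely many. The surface is only required to be
\begin{itemize}
\item a closed subset of $\R^3$ which, at some fixed scale, is a Lipschitz graph with a small constant; see assumption (a$\Gamma$) of Sec.~\ref{geom}.
\end{itemize}
This holds for every compact $C^1$ surface, every surface that is uniformly $C^1$, and all the surfaces of \cite{EK}. Nothing is assumed about the topology, or about flatness at infinity.

If the unit normal $n$ is in $H^1_{\rm loc}(\Gamma)$, let $A=-\nabla n$ be the Weingarten map, regarded as a $3\times3$ matrix. Let $k_1,k_2$ be the principal curvatures and $K,M$ the Gauss and mean curvatures. The comparison form is
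\begin{equation}\label{S}
S[f]=\int_\Gamma\big(|\nabla f|^2-Vf^2\big)\,d\sigma,\qquad V=M^2-K=\tfrac14(k_1-k_2)^2 .
\end{equation}
We denote by $\mu_j\in[-\infty,\infty)$ its min-max values over compactly supported Lipschitz functions. If $n\notin H^1_{\rm loc}(\Gamma)$, we put $\mu_j=-\infty$. For finite $\mu_j$ the remainder is
$$r_j(\alpha):=\lambda_j(\alpha)+\tfrac14\alpha^2-\mu_j .$$
Its size is governed by the quadratic form
\begin{equation}\label{Om}
\Omega_\ell[f]:=\frac1{\ell^2}\iint_{|X-Y|<\ell}|A(X)-A(Y)|^2f(X)^2\,d\sigma(X)\,d\sigma(Y).
\end{equation}
We show in Theorems~\ref{limit} and \ref{rate} that
\begin{itemize}
\item $\lambda_j(\alpha)+\frac14\alpha^2\to\mu_j$ as $\alpha\to\infty$, for every such surface and every $j$;
\item if $\mu_1$ is finite, then $r_j(\alpha)\ge-C(1+\mu_j^2)\alpha^{-2}$ uniformly in $j$, however rough the curvature is;
\item if $A$ is uniformly locally in $H^1$, then $|r_j(\alpha)|\le C(1+\mu_j^2)\alpha^{-2}$ uniformly in $j$;
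\item if $A$ is uniformly locally in $L^q$, $q>2$, and $\mu_j$ is a simple eigenvalue below the essential spectrum with eigenfunction $\phi_j$, then
$$c\,\Omega_{1/\alpha}[\phi_j]-C\alpha^{-2}\le r_j(\alpha)\le C\,\Omega_{1/\alpha}[\phi_j]+C\alpha^{-2}$$
with $c>0$. Multiple eigenvalues are covered as well.
\end{itemize}
The estimate of the effective potential in \cite{EK} uses bounds on derivatives of the curvatures. Under such bounds the third statement improves the error in (\ref{old}) to $\cO(\alpha^{-2})$, and this order is attained (Remarks~\ref{rem}).

Two restrictions remain. Lipschitz surfaces with a large local constant are not covered. Moreover, the exact order of the remainder, unlike the first two statements, is obtained only when $|A|^2$ has relative form bound zero.

\section{Preliminaries}

\subsection{Geometry of the surface}\label{geom}

Let $\Gamma\subset\R^3$ be closed and non-empty, and let $D_r\subset\R^2$ be the disc $|x|<r$. We assume that
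\begin{description}
\item[(a$\Gamma$)] there is $\rho>0$ such that each point of $\Gamma$ is the origin of a Cartesian frame in which $\Gamma\cap(D_\rho\times(-\rho,\rho))$ is the graph of a function $h$ on $D_\rho$ with Lipschitz constant at most $\eps$.
\end{description}
Here $\eps>0$ is an absolute constant, fixed by finitely many smallness requirements below. The assumption holds if the curvature is bounded and the normal map is injective on a layer of fixed width, as in \cite{EK}. The orientation matters only locally, and all functions on $\Gamma$ are real.

Under a dilation, $\lambda_j$, $\mu_j$ and $\alpha^2$ scale in the same way. We may therefore suppose that
\begin{equation}\label{norm}
\rho=10,\qquad\text{and}\qquad \mu_1\ge-1\ \text{ if }\mu_1\text{ is finite}.
\end{equation}
In the proofs, $c$, $C$ and the constants in $\cO(\cdot)$ are absolute; in particular they do not depend on $\eps$. Primed constants may depend on $\Gamma$ and on the functions under consideration.

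In a chart we write $p=\nabla h$, and for $P\in\R^2$
$$J(P)=(1+|P|^2)^{1/2},\qquad \nu(P)=(-P,1)/J(P),$$
so that $d\sigma=J(p)\,dx$ and $n=\nu(p)$. Let $\reg$ be the open set of points near which $n$, or equivalently $p$, is of class $H^1$. There we put $a=\nabla p$. Then $A=\mathcal A(p)a$, where $\mathcal A(P)$ is linear, injective and smooth in $P$. In particular, $|A|\asymp|a|$.

Take a maximal 1-separated set $\{X_i\}\subset\Gamma$. Choose smooth functions $\chi_i,\tilde\chi_i$ on $\R^3$ with uniformly bounded derivatives, supported in the balls $B_2(X_i)$ and $B_4(X_i)$ respectively, such that $\sum\chi_i^2=1$ on $\Gamma$ and $\tilde\chi_i=1$ on $B_3(X_i)$. Functions with the index $i$ are regarded in the chart centred at $X_i$. Let $L=-\Delta_\Gamma$ be the operator associated with the Dirichlet integral on $H^1(\Gamma)$.

\begin{lemma}\label{hardy}
(a) If $g$ is Lipschitz and compactly supported in the part of a chart lying in $\reg$, then
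\begin{equation}\label{korn}
\|ag\|^2\le C\int Vg^2\,dx+C\|\nabla g\|^2 .
\end{equation}
(b) If $\mu_1\ge-1$, then in each chart
\begin{equation}\label{H}
\|ag\|_{L^2(D_9)}\le C\|g\|_{H^1(\R^2)} .
\end{equation}
The form $S$ is bounded on $H^1(\Gamma)$. For $u\in H^1(\Gamma)$ and $\ell\le1$ we have $\Omega_\ell[u]\le C\|u\|^2_{H^1}$, and $\Omega_\ell[u]\to0$ as $\ell\to0$.\\
(c) If $\mu_1\ge-1$ and $u\in D(L)$, then $\sum_i\|\chi_iu\|^2_{H^2(\R^2)}\le C\|(L+1)u\|^2$. The same holds with $\chi_i^2$ or $\tilde\chi_i$ in place of $\chi_i$.
\end{lemma}
\begin{proof}
(a) We have $4V=|a|^2-2\det a+\cO(\eps|a|^2)$. Since $\det a=\partial_1(p_1\partial_2p_2)-\partial_2(p_1\partial_1p_2)$, an integration by parts gives $|\int g^2\det a|\le C\eps\|ag\|\|\nabla g\|$. This proves (\ref{korn}).

(b) Inequality (\ref{H}) follows from (a) and $S\ge-1$ by a cut-off and density. Applied to $\chi_iu$ and its translates, it gives the bounds on $S$ and $\Omega_\ell$. For bounded compactly supported $u$ we have $\Omega_\ell[u]\to0$ by the continuity of translations in $L^2$, and such functions are dense.

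(c) In a chart $JL=-\operatorname{div}\mathsf g\nabla$ with $|\mathsf g-1|\le C\eps$ and $|\nabla\mathsf g|\le C\eps|a|$. The second derivatives of $\chi_i(x,h(x))$ are $\cO(1+|a|)$. By (\ref{H}), the $L^2$ norm of $(1-\operatorname{div}\mathsf g\nabla)(\chi_iu)$ is thus at most $C(\|Lu\|_{L^2(D_9)}+\|u\|_{H^1(D_9)})$. Cut off $\mathsf g-1$ outside $D_4$. By (\ref{H}) again, $1-\operatorname{div}\mathsf g\nabla$ then differs from $1-\Delta$ by $\cO(\eps)$, both as a map $H^1\to H^{-1}$ and as a map $H^2\to L^2$. It is therefore invertible in both senses. This bounds $\|\chi_iu\|_{H^2}$, and it remains to sum over $i$.
\end{proof}

By (b) and density, finite $\mu_j$ are also the min-max values of $S$ on $H^1(\Gamma)$.

\subsection{The Hamiltonian and its reduction to the surface}\label{ham}

\subsubsection{The Birman--Schwinger operator}

The trace inequality in the charts shows that $\|\nabla\psi\|^2-\alpha\int_\Gamma|\psi|^2d\sigma$ is a closed semibounded form on $H^1(\R^3)$. It defines $H_\alpha$. For $\kappa>0$ let $\mathcal B$ be $(-\Delta+\kappa^2)^{-1/2}$ followed by the trace on $\Gamma$. Then $Q_\kappa=\mathcal B\mathcal B^*$ is the bounded operator in $L^2(\Gamma)$ with the kernel $e^{-\kappa R}/4\pi R$, where $R=|X-Y|$; cf.~\cite{BEKS}. We put
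$$\cT_\kappa:=2\kappa^2(1-2\kappa Q_\kappa)$$
and denote its min-max values by $t_j(\kappa)$.

The form of $H_\alpha+\kappa^2$ is negative definite on some $j$-dimensional subspace if and only if the same is true of $1-\alpha\mathcal B^*\mathcal B$, or equivalently of $1-\alpha Q_\kappa$. For $|E|\le\alpha^2/8$ and $\kappa=(\frac14\alpha^2-E)^{1/2}$ this means that
\begin{equation}\label{BS}
\lambda_j(\alpha)+\tfrac14\alpha^2<E\iff t_j(\kappa)<2\kappa^2\Big(1-\frac{2\kappa}\alpha\Big)=E+\cO(E^2\alpha^{-2}).
\end{equation}
From now on $\kappa$ is large and $\ell$ is any number with $\frac14\le\kappa\ell\le1$. In (\ref{BS}) one may take $\ell=1/\alpha$.

\subsubsection{The nonlocal potential}

Let $k(R)=\kappa^3e^{-\kappa R}/\pi R$. For $X,Y\in\Gamma$ with $R<1$ we put
$$e=\frac{Y-X}R,\qquad s_X=e\cdot n_X,\qquad s_Y=e\cdot n_Y,\qquad \tau=|e\times(n_Y-n_X)| .$$
We define a bounded operator $T\ge0$ and a function $W$ by
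\begin{gather*}
T[f]=\frac12\iint_{R<1}k(R)\big(f(X)-f(Y)\big)^2d\sigma\,d\sigma,\\
W(X)=\int_{R<1}k(R)\,w\,d\sigma(Y),\qquad w=\frac{\tau^2+s_Y^2-s_X^2}{2(1-s_X^2)} .
\end{gather*}

\begin{lemma}\label{split}
We have $\|\cT_\kappa-(T-W)\|\le C\kappa^{-2}$ and $|W|\le C\eps^2\kappa^2$.
\end{lemma}
\begin{proof}
The operator $4\kappa^3Q_\kappa$ has the kernel $k$. By the Schur test, the part $R\ge1$ has an exponentially small norm. It thus suffices to show that for almost every $X$
\begin{equation}\label{exact}
\int_{R<1}k(R)(1-w)\,d\sigma(Y)=2\kappa^2(1-e^{-\kappa}).
\end{equation}
Write $\Gamma$ as a graph over its tangent plane at $X$, with polar coordinates $(r,\theta)$, and put $y=h/r$. Then
$$n_X\cdot n_Y=\frac1J,\quad s_X=\frac{y}{\sqrt{1+y^2}},\quad s_Y=\frac{y-\partial_rh}{J\sqrt{1+y^2}},\quad R\,\partial_rR=r(1+y\,\partial_rh).$$
Since $\tau^2=2-2n_X\cdot n_Y-(s_X-s_Y)^2$, we get
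$$1-w=\frac{n_X\cdot n_Y-s_Xs_Y}{1-s_X^2}=\frac{1+y\,\partial_rh}{J}.$$
Hence $k(1-w)\,d\sigma=\pi^{-1}\kappa^3e^{-\kappa R}\,\partial_rR\,dr\,d\theta$, which gives (\ref{exact}). The bound on $W$ follows from $|w|\le C\eps^2$.
\end{proof}

Next we express these quantities in a fixed chart. Let $X,Y$ lie over $x$ and $x+z$, where $z=r\theta$, $|\theta|=1$, $r<1$. For a function $g$ we write
$$g(s)=g(x+sz),\qquad \bar g=\int_0^1g(s)\,ds,\qquad \delta g=g(1)-g(0).$$
Put $R(P,z)=|(z,P\cdot z)|$ and $e(P,z)=(z,P\cdot z)/R(P,z)$. Then $R=R(\bar p,z)$, and $e=e(\bar p,z)$ is orthogonal to $\nu(\bar p)$. Consequently,
$$|s_X|+|s_Y|+\tau\le C\beta_0,\qquad \beta_0:=|p(0)-\bar p|+|p(1)-\bar p|\le4\eps .$$
Let $J_s=J(p(s))$. For $u$ supported in $D_4$ the symmetry $X\leftrightarrow Y$ gives
\begin{multline}\label{sym}
\int Wu^2d\sigma=\iint k(R)J_0J_1\Big[\tfrac12\tau^2u(0)^2+\tfrac14(s_Y^2-s_X^2)\big(u(0)^2-u(1)^2\big)\\
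+\cO\big(\beta_0^4u(0)^2\big)\Big]dx\,dz+\cO(\kappa^{-2})\|u\|^2 .
\end{multline}
Here and below, double integrals in $x,z$ run over $r<1$. The passage from $R<1$ to $r<1$ costs an exponentially small term. Errors will be measured by
$$\langle F\rangle:=\iint\hat k\,F\,dx\,dz,\qquad \hat k=\frac{\kappa^3e^{-\kappa r/2}}{r},\qquad \int\hat k\,r^m\,dz\le C_m\kappa^{2-m}.$$
We also need the scalar and the $3\times2$ matrix
$$b(P,z)=J(P)\sqrt{k(R(P,z))/2},\qquad \bb(P,z)\xi=b(P,z)\;e(P,z)\times D\nu(P)\xi .$$
They are $\cO(\hat k^{1/2})$ together with two derivatives in $P$, and $|\bb(0,z)\xi|^2=\frac12k(r)(\theta^\perp\cdot\xi)^2$.

We have $D\nu(p)az=-R(p,z)A\,e(p,z)$ and $\int_0^\infty k(R)R^3dR=2/\pi$. The integral of $|e\times Ae|^2$ over the unit tangent circle equals $\pi V$. Polar coordinates in the tangent plane therefore give
\begin{equation}\label{frozen}
\int_{\R^2}b(p,z)^2(z\cdot\nabla u)^2dz=J|\nabla_\Gamma u|^2,\qquad \int_{\R^2}|\bb(p,z)az|^2dz=JV .
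\end{equation}

\subsubsection{Comparison with the local operator}

\begin{proposition}\label{est}
Let $\mu_1\ge-1$ and $u\in D(L)$. Put $Z=\|(L+1)u\|$ and $\cR[u]=\Omega_\ell[u]+\kappa^{-2}Z^2$. Then, for $v\in H^1(\Gamma)$ and $g\in D(L)$,
\begin{gather}
c\,\Omega_\ell[u]-C\kappa^{-2}Z^2\le\int_\Gamma(V-W)u^2d\sigma\le C\cR[u],\label{e1}\\
\|Wu\|\le C\eps\kappa\,\cR[u]^{1/2},\label{e2}\\
\int_\Gamma|A|^2|uv|\,d\sigma\le C\cR[u]^{1/2}\big(\|Av\|+\eps\kappa\|v\|\big),\label{e3}\\
\|(T-L)u\|\le CZ,\qquad |((T-L)u,g)|\le C\kappa^{-2}Z\,\|(L+1)g\| .\label{e4}
\end{gather}
\end{proposition}
The proof is given in the appendix.

\section{Asymptotics of the eigenvalues}

\subsection{The strong coupling limit}

\begin{theorem}\label{limit}
Let $\Gamma$ satisfy $(a\Gamma)$.\\
(a) The numbers $\mu_j$ are either all finite or all equal to $-\infty$, and for each $j$
$$\lambda_j(\alpha)+\tfrac14\alpha^2\to\mu_j\quad\text{as}\quad\alpha\to\infty .$$
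(b) If they are finite, there are $C',\alpha_0$, depending only on $\rho$ and on a lower bound for $\mu_1$, such that for all $j$ and all $\alpha\ge\alpha_0$
$$\lambda_j(\alpha)\ge-\tfrac14\alpha^2+\mu_j-C'(1+\mu_j^2)\,\alpha^{-2}.$$
(c) If $\mu_j<\mu_k$ for some $k$, then for large $\alpha$ the number $\lambda_j(\alpha)$ is an eigenvalue of $H_\alpha$ below the essential spectrum.
\end{theorem}

We need two lemmata. The first gives the lower bound. Note that it requires no margin in the semiboundedness of $S$.

\begin{lemma}\label{lower}
Let $\mu_1\ge-1$. For $0\le\gamma\le c$, let $\mu_j^\gamma$ be the min-max values of $S+\gamma\Omega_\ell$ on $H^1(\Gamma)$. Then for all $j$
\begin{equation}\label{low}
t_j(\kappa)\ge\mu_j^\gamma-C\kappa^{-2}(\mu_j^\gamma+2)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\tilde L=L+1$ and $\tilde T=T+1$. For $\varphi\in L^2(\Gamma)$ let $\varphi_\kappa(X)$ be the average of $\varphi$ with the weight $(1-\kappa|X-Y|)_+$. We have $k\ge c\kappa^4$ for $R<1/\kappa$, so the Schwarz inequality gives
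$$\|\varphi_\kappa\|_{H^1}+\kappa\|\varphi-\varphi_\kappa\|\le C\tilde T[\varphi]^{1/2}.$$
Let $\varphi_1$ be the spectral projection of $\varphi_\kappa$ onto $\{\tilde L\le\kappa^2\}$. Then
$$\kappa^{-1}\|\tilde L\varphi_1\|+\kappa\|\varphi-\varphi_1\|\le C\tilde T[\varphi]^{1/2}.$$

Take $u\in D(L)$ and put $g=\tilde Lu$, $Z=\|g\|$, $\varrho=(L-T)u$. Apply the two bounds in (\ref{e4}) to $\varphi-\varphi_1$ and $\varphi_1$ respectively. We get $|(\varrho,\varphi)|\le C\kappa^{-1}Z\,\tilde T[\varphi]^{1/2}$, that is, $(\varrho,\tilde T^{-1}\varrho)\le C\kappa^{-2}Z^2$. Since $g=\tilde Tu+\varrho$,
\begin{equation}\label{res}
(g,\tilde T^{-1}g)=(g,u)+(u,\varrho)+(\varrho,\tilde T^{-1}\varrho)\le(g,u)+C\kappa^{-2}Z^2 .
\end{equation}

Let $N$ be a large absolute constant and $\kappa^2\ge N$. Given $f\in L^2(\Gamma)$, choose $u=(1+N\kappa^{-2}\tilde L)^{-1}f$. Then $f=u+N\kappa^{-2}g$ and $\|u\|\le\|f\|\le2Z$. The right-hand side of (\ref{res}) is at most $(f,g)$. From $(f,g)^2\le\tilde T[f]\,(g,\tilde T^{-1}g)$ we thus obtain
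$$\tilde T[f]\ge(f,g)=\|u\|_{H^1}^2+N\kappa^{-2}Z^2 .$$
By (\ref{e2}) and the bound on $|W|$,
$$\int W(f^2-u^2)\le C(N\eps+N^2\eps^2)\,\cR[u].$$
Combining this with (\ref{e1}) and Lemma~\ref{split} we get
$$(\cT_\kappa+2)[f]\ge(S+2)[u]+c\,\Omega_\ell[u]+(N-C)\kappa^{-2}Z^2-C(N\eps+N^2\eps^2)\cR[u].$$
We fix first $N$ and then $\eps$. With a new $c$ the result is
$$(\cT_\kappa+2)[f]\ge(S+2)[u]+c\,\Omega_\ell[u]+c\kappa^2\|f-u\|^2 .$$

The map $f\mapsto u$ is injective. Hence every $j$-dimensional subspace of $L^2(\Gamma)$ contains an $f\ne0$ for which the right-hand side is at least
$$(\mu_j^\gamma+2)\|u\|^2+c\kappa^2\|f-u\|^2\ge\Big(\frac1{\mu_j^\gamma+2}+\frac1{c\kappa^2}\Big)^{-1}\|f\|^2 .$$
This implies (\ref{low}).
\end{proof}

The second lemma provides trial functions. It does not assume that $\mu_1$ is finite.

\begin{lemma}\label{trial}
(a) If $u$ is Lipschitz with compact support in $\reg$, then $\cT_\kappa[u]\to S[u]$ as $\kappa\to\infty$.\\
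(b) If $u\in C_0^\infty(D_4)$ in a chart and $u=1$ near a point of $\Gamma\setminus\reg$, then $\cT_\kappa[u]\to-\infty$.
\end{lemma}
\begin{proof}
For Lipschitz $u$ the inner integral in $T[u]$ is bounded. By (\ref{frozen}) it tends to $|\nabla_\Gamma u|^2$ at each point where $\Gamma$ and $u$ are differentiable. Hence $T[u]\to\|\nabla u\|^2$ in both cases.

(a) Put $z=z_1/\kappa$ and work on a compact subset of $\reg$. Values of $|z|$ above any fixed positive number contribute an exponentially small term. The functions $\kappa(\bar p-p(0))$ and $\kappa(p(1)-\bar p)$ are $\cO(|z_1|)$ in $L^2(dx)$, with a constant depending on the set, and both converge in $L^2(dx)$ to $\frac12az_1$. Thus $\kappa^2s_X^2$ and $\kappa^2s_Y^2$ have the same limit, and
$$\kappa^2w\to\tfrac12|e(p,z_1)\times D\nu(p)az_1|^2\quad\text{in }L^1(dx).$$
Dominated convergence in $z_1$ and (\ref{frozen}) give $W\to V$ in $L^1_{\rm loc}(\reg)$.

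(b) The field $\Xi=up$ is not in $H^1$, so
$$\mathcal N:=\int\min\{\kappa^2,|\zeta|^2\}\,|\hat\Xi(\zeta)|^2d\zeta\to\infty .$$
We have $\|\Xi(s)-\Xi(0)\|^2\le C\kappa^{-2}(1+\kappa r)^2\mathcal N$, and $u(0)(p(s)-p(0))$ differs from $\Xi(s)-\Xi(0)$ by at most $C'r$ on $D_5$ and not at all elsewhere. Therefore $\langle u(0)^2\beta_0^2\rangle\le C\mathcal N+C'$. It follows that the second term in (\ref{sym}) contributes at most $C'(\mathcal N^{1/2}+1)$ in modulus, and the third at most $C\eps^2\mathcal N+C'$.

In the first term we keep only $r<1/\kappa$ and use $\tau=|\theta^\perp\cdot\delta p|+\cO(\eps\beta_0)$. This bounds it from below by
$$c\kappa^4\int_{r<1/\kappa}\|\theta^\perp\cdot\delta\Xi\|^2dz-C\eps^2\mathcal N-C'.$$
Since $p$ is a gradient, $\operatorname{curl}\Xi=\nabla u\times p\in L^2$. So the component of $\hat\Xi$ orthogonal to $\zeta$ contributes a bounded amount both to this integral and to $\mathcal N$. For the parallel component we use
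$$\kappa^4\int_{r<1/\kappa}|e^{i\zeta\cdot z}-1|^2\,\frac{(\theta^\perp\cdot\zeta)^2}{|\zeta|^2}\,dz\ge c\min\{\kappa^2,|\zeta|^2\}.$$
Altogether $\int Wu^2\ge c\,\mathcal N-C'\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
We begin with (b). Put $E=\mu_j-C_1(1+\mu_j^2)\alpha^{-2}$ with a large absolute constant $C_1$; note that $E\le\alpha^2/4C_1$. If $E\ge-2$, the claim follows from (\ref{BS}) and from (\ref{low}) with $\gamma=0$. If $E<-2$, we use (\ref{BS}) at the energy $-2$ together with $t_j\ge t_1\ge-1-C\kappa^{-2}$.

To prove (a), suppose first that $\reg=\Gamma$. Lemma~\ref{trial}(a), applied on finite-dimensional subspaces, gives $\limsup t_j(\kappa)\le\mu_j$. By (\ref{BS}) the same bound holds for $\lambda_j(\alpha)+\frac14\alpha^2$. If $\mu_1$ is finite, (b) completes the argument.

If $\mu_1=-\infty$, we have to show that $\mu_j=-\infty$ for all $j$. Fix $E>0$ and call $f$ \emph{deep} if $S[f]<-E\|f\|^2$. By the IMS localization formula there are deep functions supported in balls of arbitrarily small radius $\eta$. Suppose that $f_1,\dots,f_m$ are deep with disjoint supports, and let $f_{m+1}$ be deep with support in $B_\eta(X)$. Multiply $f_1,\dots,f_m$ by a logarithmic cut-off which vanishes on $B_{2\eta}(X)$ and equals one outside $B_{\sqrt\eta}(X)$. Its Dirichlet integral is $\cO(1/|\log\eta|)$, and $V\in L^1_{\rm loc}$. So for small $\eta$ these functions remain deep, wherever $X$ is. By induction $\mu_j\le-E$.

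Finally, let $\reg\ne\Gamma$. If $\Gamma\setminus\reg$ is infinite, Lemma~\ref{trial}(b) gives $j$ functions with disjoint supports on which $\cT_\kappa\to-\infty$. Their cross terms tend to zero, so $t_j(\kappa)\to-\infty$.

Otherwise $\Gamma\setminus\reg$ has an isolated point. The function $|a|^2$ is not integrable near it, because then the bounded field $p$ would be of class $H^1$ across the point. Take a radial cut-off $g$ equal to one for $\eta_2<|x|<\eta_1$ and supported in $\eta_2/2\le|x|\le2\eta_1$, with $\|g\|_{H^1}\le C$. By (\ref{korn}), $S[g]\to-\infty$ as $\eta_2\to0$. Hence for each $E$ there are $j$ deep functions supported in disjoint annuli, and Lemma~\ref{trial}(a) gives $t_j(\kappa)\to-\infty$. In both cases (\ref{BS}) yields (a).

Under the hypothesis of (c), part (a) gives $\lambda_j(\alpha)<\lambda_k(\alpha)\le\inf\sigma_{\rm ess}(H_\alpha)$ for large $\alpha$.
\end{proof}

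\subsection{The order of the remainder}

Suppose that $|A|^2$ has form bound zero relative to $L$. By the Sobolev inequality this is so if $A$ is uniformly locally in $L^q$ for some $q>2$. Then $S$ is closed on $H^1(\Gamma)$, and we use the same letter for its operator.

Let $\mu_j$ lie below $\sigma_{\rm ess}(S)$, and let $\mu_{i+1},\dots,\mu_{i+m}$ be all the min-max values equal to it. We denote by $\omega_{i+1}(\ell)\le\dots\le\omega_{i+m}(\ell)$ the eigenvalues of the form $\Omega_\ell$ restricted to this eigenspace. If $\mu_j$ is simple with normalized eigenfunction $\phi_j$, then $\omega_j(\ell)=\Omega_\ell[\phi_j]$.

\begin{theorem}\label{rate}
Let $\Gamma$ satisfy $(a\Gamma)$.\\
(a) If $\sup_X\|A\|_{H^1(\Gamma\cap B_1(X))}<\infty$, there are $C',\alpha_0$ such that for all $j$ and all $\alpha\ge\alpha_0$
$$\big|\lambda_j(\alpha)+\tfrac14\alpha^2-\mu_j\big|\le C'(1+\mu_j^2)\,\alpha^{-2}.$$
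(b) If $|A|^2$ has form bound zero relative to $L$ and $\mu_j<\inf\sigma_{\rm ess}(S)$, there are $c',C'>0$ such that for large $\alpha$
$$c'\omega_j(1/\alpha)-C'\alpha^{-2}\le r_j(\alpha)\le C'\omega_j(1/\alpha)+C'\alpha^{-2}.$$
\end{theorem}
\begin{proof}
Lemma~\ref{split}, (\ref{e1}) and (\ref{e4}) give
\begin{equation}\label{up}
\cT_\kappa[u]\le S[u]+C\cR[u],\qquad u\in D(L).
\end{equation}

(a) Here $V$ is uniformly locally in $L^2$. By Lemma~\ref{hardy}(c) and the compact embedding of $H^2(D_4)$ in $L^\infty$, it is $L$-bounded with relative bound zero. Thus $\mu_1$ is finite, $D(S)=D(L)$, and $Z\le C'\|(S+2)u\|$. The same embedding gives $\Omega_\ell[u]\le C'\ell^2Z^2$. Apply (\ref{up}) on the spectral subspace of $S$ for $(-\infty,\mu_j+\eta)$ and let $\eta\to0$. We get
$$t_j(\kappa)\le\mu_j+C'\kappa^{-2}(\mu_j+2)^2 .$$
By (\ref{BS}) this is the required upper bound if $\mu_j\le c'\alpha^2$ with $c'$ small. For larger $\mu_j$ the bound is trivial, since $\lambda_j\le0$. The lower bound is Theorem~\ref{limit}(b).

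(b) By (\ref{BS}) it suffices to prove the two bounds for $t_j(\kappa)-\mu_j$, with $\omega_j=\omega_j(\ell)$ and the error $C'\kappa^{-2}$. Choose orthonormal eigenfunctions $\phi_1,\dots,\phi_{i+m}$ so that the last $m$ diagonalize $\Omega_\ell$ with the eigenvalues in increasing order. By Lemma~\ref{hardy}(b), $\Omega_\ell\to0$ uniformly on the unit sphere of their span. For $\phi\in H^1(\Gamma)$ write $\phi=\phi^0+\phi^1$, where $\phi^0$ is the projection onto the eigenspace of $\mu_j$.

Let first $\phi\perp\phi_1,\dots,\phi_{j-1}$. Then
$$(S-\mu_j)[\phi]\ge c'\|\phi^1\|_{H^1}^2,\qquad \Omega_\ell[\phi]\ge\tfrac12\omega_j\|\phi^0\|^2-C\|\phi^1\|_{H^1}^2 .$$
Hence $\mu_j^\gamma\ge\mu_j+\frac12\gamma\omega_j$ for a small fixed $\gamma$. Since $\mu_j^\gamma$ is bounded, Lemma~\ref{lower} gives the lower bound.

For the upper bound let $\phi$ be a unit vector in the span of $\phi_1,\dots,\phi_j$. It need not lie in $D(L)$, so we put
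$$u=(1+\kappa^{-2}(L+1))^{-1}\phi,\qquad v=\phi-u,\qquad \mathcal E=\|v\|_{H^1}^2+\kappa^{-2}Z^2 .$$
Then $\kappa^2\|v\|^2=\kappa^{-2}Z^2\le\mathcal E$. The hypothesis on $A$ therefore gives $\|Av\|^2=o(1)\mathcal E$, and Lemma~\ref{hardy}(b) gives $\cR[u]\le C(\Omega_\ell[\phi]+\mathcal E)$. Using (\ref{e3}) we find
\begin{align*}
\mathcal E=(\phi,v)_{H^1}&=((S+1)\phi,v)+\int Vv^2+\int Vuv\\
&\le C'\kappa^{-1}\mathcal E^{1/2}+o(1)\mathcal E+C(\eps+o(1))\big(\Omega_\ell[\phi]+\mathcal E\big)^{1/2}\mathcal E^{1/2}.
\end{align*}
As $\eps$ is small, it follows that $\mathcal E\le C'(\Omega_\ell[\phi]+\kappa^{-2})$. Moreover,
$$(S-\mu_j)[u]=(S-\mu_j)[\phi]-2((S-\mu_j)\phi,v)+(S-\mu_j)[v],$$
and the last two terms are at most $C'(\mathcal E+\kappa^{-2})$. So (\ref{up}) yields
$$(\cT_\kappa-\mu_j)[u]\le(S-\mu_j)[\phi]+C'\big(\Omega_\ell[\phi]+\kappa^{-2}\big).$$
Here $(S-\mu_j)[\phi]\le-c'\|\phi^1\|^2$ and $\Omega_\ell[\phi]\le2\omega_j+o(1)\|\phi^1\|^2$. The right-hand side is thus at most $C'(\omega_j+\kappa^{-2})$. The functions $u$ span a $j$-dimensional space and satisfy $\|u\|\ge\frac12$, which proves the claim.
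\end{proof}

\begin{remarks}\label{rem}{\rm
(a) \emph{The rate determines the smoothness.} Let $\Gamma$ be connected, let $A\in L^q$, $q>2$, have compact support, and let $\mu_1<\inf\sigma_{\rm ess}(S)$. By the De Giorgi--Nash--Moser theory $\phi_1$ is continuous and positive, so $\omega_1(\ell)\asymp\Omega_\ell[1]$. Theorem~\ref{rate}(b) then shows that $r_1(\alpha)=\cO(\alpha^{-2s})$, $0<s<1$, if and only if $A$ is in the Besov space $B^s_{2,\infty}$. Likewise $r_1(\alpha)=\cO(\alpha^{-2})$ if and only if $A\in H^1$. If $A$ is Lipschitz apart from a jump across a smooth closed curve, then $r_1(\alpha)\asymp\alpha^{-1}$.

(b) \emph{The order $\alpha^{-2}$ is optimal.} For the cylinder of unit radius $\mu_1=-\frac14$ and $\lambda_1=-\kappa^2$, where $\alpha I_0(\kappa)K_0(\kappa)=1$. The expansion $2\kappa I_0K_0=1+\frac18\kappa^{-2}+\frac{27}{128}\kappa^{-4}+\cdots$ gives $r_1\sim-\frac32\alpha^{-2}$. So Theorem~\ref{limit}(b) is sharp.

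The order is also attained in the class of \cite{EK}. Let $\Gamma$ be a smooth non-planar local deformation of a plane satisfying (\ref{norm}). As $\ell\to0$, near-minimizers of $S+c\,\Omega_\ell$ converge to $\pm\phi_1$ in $L^2$, and the weight defining $\ell^{-2}\Omega_\ell$ tends uniformly to $\frac\pi4|\nabla A|^2$. Hence Lemma~\ref{lower} gives
$$\liminf_{\alpha\to\infty}\alpha^2r_1(\alpha)\ge c\int|\nabla A|^2\phi_1^2\,d\sigma-C$$
with absolute constants. Take $h=\eta m^{-2}g(x)\sin mx_1$, where $0\ne g\in C_0^\infty(D_1)$ and $\eta$ is small. The curvature is then small, and the Jacobi equation shows that the assumptions of \cite{EK} hold. As $m\to\infty$, the metric tends uniformly to the flat one and $V\to\eta^2g^2/8$ weakly-$*$. Thus $\phi_1$ converges locally uniformly to the positive ground state of $-\Delta-\eta^2g^2/8$, and the integral grows like $m^2$. For large $m$ the limit inferior is positive.

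(c) \emph{Square integrable curvature does not suffice for a finite limit.} With $g$ as above, let
$$h=\sum_{m\ge3}m^{-1}\eta_m\,g\big((x-x_m)/\eta_m\big),\qquad \eta_m=e^{-m^3},\quad x_m=(2^{-m},0).$$
This is a $C^1$ local deformation of a plane with $A\in L^2$. The $m$-th bump carries $\int|a|^2\asymp m^{-2}$, while its capacity is $\cO(m^{-3})$. So no inequality of the type (\ref{H}) holds, and $\lambda_j(\alpha)+\frac14\alpha^2\to-\infty$ for every $j$.}
\end{remarks}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Proof of Proposition~\ref{est}}

In Steps 1--4 we work in one chart, with $u\in H^2(\R^2)$ supported in $D_4$. Only values of $p$ in $D_9$ will occur. In these steps we put
$$Z=\|u\|_{H^2},\quad m=ua,\quad \Theta=\int\min\{1,\kappa^{-2}|\zeta|^2\}|\hat m|^2d\zeta,\quad \cR=\Theta+\kappa^{-2}Z^2 .$$
The symbol $\|\cdot\|$ denotes the norm of $L^2(dx)$ at fixed $z$, and $\|\cdot\|_*$ that of $L^2(0,1)$ in the variable $s$. A prime on a function means $d/ds$.

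\medskip\noindent\textbf{Step 1: quantities attached to a segment.}
On almost every segment $p$ is in $H^1(0,1)$ and $u$ is in $H^2(0,1)$. Put $\xi=p'=a(s)z$, so that $\bar\xi=\delta p$, and
\begin{gather*}
\beta=\max_{s_1,s_2}|p(s_1)-p(s_2)|,\qquad \omega=\|\xi-\bar\xi\|_*,\\
u_0=|\bar u|,\qquad u_1=\|u'\|_*,\qquad u_2=\|u''\|_*,\\
\sd=u_2+u_1\|\xi\|_*,\qquad \so=u_0\omega,\qquad \sq=u_0\beta^2 .
\end{gather*}
We use without comment that $|\bar\xi|\le\beta\le\min\{2\eps,\|\xi\|_*\}$, $\|\xi\|_*\le|\bar\xi|+\omega$, $\beta_0\le2\beta$ and $|u(s)-\bar u|\le u_1$. The identity
\begin{equation}\label{trap}
g(0)+g(1)-2\bar g=\int_0^1(2s-1)g'(s)\,ds
\end{equation}
bounds its left-hand side by $\omega$ for $g=p$ and by $u_2$ for $g=u$. We claim that
\begin{equation}\label{basic}
\begin{gathered}
\|\sd\|\le Cr^2Z,\qquad \|\so\|\le Cr(1+\kappa r)\cR^{1/2},\\
\|\sq\|+\|u|\delta p|^2\|\le C\eps r(1+\kappa r)\cR^{1/2}.
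\end{gathered}
\end{equation}

The first bound follows from (\ref{H}) applied to translates of $\nabla u$. For the second, note that $u\xi=m(s)z$, that $\|m(s_1)-m(s_2)\|\le C(1+\kappa r)\Theta^{1/2}$ by Plancherel's theorem, and that
\begin{equation}\label{osc}
\big|\,\so-\|u\xi-\overline{u\xi}\|_*\big|\le\sd .
\end{equation}

The third is a discrete form of the Gagliardo--Nirenberg inequality $\|g'\|_4^2\le C\|g\|_\infty\|g''\|_2$. Put $d=\delta p$, $F=u|d|^2$ and $G=ud$. Summation by parts gives
$$\|F\|^2=\int FG\cdot\delta p\,dx\le\eps\int|\delta(FG)|\,dx .$$
Let the indices $0,1$ denote the values at the two endpoints, labelled so that $|d_1|\le|d_0|$, and let $U_0,U_1$ be the corresponding values of $u$. Then
\begin{gather*}
F_1G_1-F_0G_0=F_1(G_1-G_0)+\big[(G_1-G_0)\cdot d_1+G_0\cdot(d_1-d_0)\big]G_0,\\
|G_0||d_1|\le|F_0|,\qquad |G_0|^2|d_1-d_0|=|F_0|\,\big|G_1-G_0-(U_1-U_0)d_1\big| .
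\end{gather*}
Hence $|\delta(FG)|\le2(|F_0|+|F_1|)(|\delta G|+|d||\delta u|)$, and so
$$\|F\|\le4\eps\big(\|\delta G\|+\|\sd\|\big).$$
Since $|G-\overline{u\xi}|\le\sd$, we have $\|\delta G\|\le r\|\delta m\|+2\|\sd\|$. This proves the bound for $F$. Distinguishing the cases $\omega\le|\bar\xi|$ and $\omega>|\bar\xi|$, we find $\beta^2\le4|\bar\xi|^2+4\eps\omega$. Thus $\sq\le C(|F|+\eps\sd+\eps\so)$, and (\ref{basic}) is proved.

With $\se=\sd+\sq+\eps\so$, the bounds (\ref{basic}) imply
\begin{equation}\label{err}
\langle\sd^2\rangle\le C\kappa^{-2}Z^2,\qquad \langle\se(\se+\so)\rangle\le C\big(\eps\cR+\kappa^{-1}Z\cR^{1/2}\big).
\end{equation}
Moreover $|wu(0)|\le C(\sq+\eps\sd)$, so that by the Schwarz inequality
\begin{equation}\label{l2}
\|Wu\|^2\le C\kappa^2\langle\sq^2+\eps^2\sd^2\rangle\le C\eps^2\kappa^2\cR .
\end{equation}

\medskip\noindent\textbf{Step 2: comparison of $\Theta$ with $\Omega_\ell$.}
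We have $u\,\delta a=\delta m-a(1)\delta u$, and the last term has norm at most $CrZ$ by (\ref{H}). Let $a_\kappa$ be a mollification of $a$ with a kernel supported in $D_{1/\kappa}$. Since $a=\nabla p$, we have $|a_\kappa|\le C\kappa^3\int_{r<1/\kappa}|\delta p|\,dz$. By Minkowski's inequality and (\ref{basic}),
$$\|u(a-a_\kappa)\|\le C\cR^{1/2},\qquad |a_\kappa|\le C\eps\kappa,\qquad \|u|a_\kappa|^2\|\le C\eps\kappa\cR^{1/2}.$$
From $|a|^2\le(|a|+|a_\kappa|)|a-a_\kappa|+|a_\kappa|^2$ we then get
\begin{equation}\label{l3}
\int|a|^2|uv|\,dx\le C\cR^{1/2}\big(\|av\|+\eps\kappa\|v\|\big).
\end{equation}
Furthermore, for $r\le1/\kappa$,
$$\big\|u|a||\delta p|\big\|\le2\eps\|u(a-a_\kappa)\|+\|u|a_\kappa|^2\|^{1/2}\|u|\delta p|^2\|^{1/2}\le C\eps\cR^{1/2}.$$
As $\delta A=\mathcal A(p(1))\,\delta a+\cO(|a||\delta p|)$, the norms $\|u\,\delta A\|$ and $\|\delta m\|$ are comparable up to $C\eps\cR^{1/2}+C\kappa^{-1}Z$. The set $R<\ell$ lies between $r<\ell/2$ and $r<\ell$. By Plancherel's theorem the mean of $\|\delta m\|^2$ over either disc is comparable to $\Theta$. For small $\eps$ we conclude that
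\begin{equation}\label{equiv}
\cR\asymp\Omega_\ell[u]+\kappa^{-2}Z^2 .
\end{equation}

\medskip\noindent\textbf{Step 3: the potential.}
In this step $\approx$ means equality up to $\cO(\eps\cR+\kappa^{-1}Z\cR^{1/2})$. By (\ref{err}) we may drop any integrand that is $\cO(\hat k\,\se(\se+\so))$. We write $\bb(P)$ for $\bb(P,z)$.

Taylor expansion at $\bar p$, the relation $e\perp\nu(\bar p)$ and (\ref{trap}) give, with $\omega_*=\min\{\omega,\beta\}$,
\begin{gather*}
|s_X+s_Y|\le C(\omega_*+\beta^2),\qquad n_Y-n_X=D\nu(\bar p)\bar\xi+\cO(\beta\omega_*+\beta^3),\\
J_0J_1=J(\bar p)^2+\cO(\omega_*+\beta^2).
\end{gather*}
The second term in the bracket of (\ref{sym}) is therefore
$$\cO\big(\beta(\omega_*+\beta^2)u_1(u_0+u_1)\big)=\cO\big(\sd(\so+\sq+\sd)\big),$$
and the third is $\cO(\sq^2+\sd^2)$. In the first term we may, by symmetry, replace $u(0)^2$ by
$$\tfrac12\big(u(0)^2+u(1)^2\big)=\bar u^2+\cO(u_0u_2+u_1^2).$$
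The error, multiplied by $\tau^2$, is $\cO(\sq\sd+\sd^2)$. Finally,
$$\tfrac12k(R)J_0J_1\tau^2=|\bb(\bar p)\bar\xi|^2+\cO\big(\hat k(\beta^2\omega+\beta^4)\big),$$
and $u_0^2(\beta^2\omega+\beta^4)=\sq\so+\sq^2$. Hence
\begin{equation}\label{W1}
\int Wu^2d\sigma\approx\iint|\bar u\,\bb(\bar p)\bar\xi|^2dx\,dz .
\end{equation}

Now put $\mathbf c(s)=u(s)\bb(p(s))$ and $\Phi(s)=\mathbf c(s)\xi(s)$. By translation invariance in $x$ and (\ref{frozen}),
\begin{equation}\label{V1}
\int Vu^2d\sigma\approx\iint\|\Phi\|_*^2\,dx\,dz=\iint\big(|\bar\Phi|^2+\|\Phi-\bar\Phi\|_*^2\big)dx\,dz .
\end{equation}
We have $\bar\Phi=\bar{\mathbf c}\,\bar\xi+\overline{(\mathbf c-\bar{\mathbf c})(\xi-\bar\xi)}$. Since $p-\bar p$ has mean zero,
$$|\bar{\mathbf c}-\bar u\,\bb(\bar p)|\le C\hat k^{1/2}(u_1\beta+u_0\beta^2),\qquad |\mathbf c-\bar{\mathbf c}|\le C\hat k^{1/2}(u_1+u_0\beta).$$
It follows that
$$|\bar\Phi-\bar u\,\bb(\bar p)\bar\xi|\le C\hat k^{1/2}\Delta,\qquad \Delta:=u_1\beta^2+u_0\beta^3+u_1\omega+u_0\beta\omega .$$
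Here $\Delta\le C\se$ and $u_0\beta\Delta\le(\sq+\so)(\sd+\sq)$. So $\iint|\bar\Phi|^2$ agrees with the right-hand side of (\ref{W1}) up to admissible errors, and only the variance in (\ref{V1}) is left.

To evaluate it we write
$$\Phi=\bb(0)u\xi+\big(\bb(\bar p)-\bb(0)\big)u\xi+\big(\bb(p(s))-\bb(\bar p)\big)u\xi .$$
By (\ref{osc}), the second summand deviates from its mean by $\cO(\hat k^{1/2}\eps(\so+\sd))$ in the norm $\|\cdot\|_*$. The third has norm $\cO(\hat k^{1/2}\beta(u_0+u_1)\|\xi\|_*)$. Both quantities are $\cO(\hat k^{1/2}\se)$. By Plancherel's theorem, with $\operatorname{sinc}y=\sin y/y$,
$$\int(V-W)u^2d\sigma\approx\mathcal D:=\frac12\int_{r<1}\!k(r)r^2\!\int\Big(1-\operatorname{sinc}^2\frac{\zeta\cdot z}2\Big)|\theta^\perp\cdot\hat m\theta|^2\,d\zeta\,dz .$$
Since $1-\operatorname{sinc}^2y\asymp\min\{1,y^2\}$, we have $\mathcal D\le C\Theta$.

For the converse bound we use that $m$ is symmetric and that the curl of its $i$-th row is $\nabla u\times\nabla p_i$. The latter has $L^2$ norm at most $CZ$ by (\ref{H}). Hence, with $\zeta_0=\zeta/|\zeta|$,
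$$\hat m=m_1\,\zeta_0\otimes\zeta_0+m_2,\qquad \int|\zeta|^2|m_2|^2d\zeta\le CZ^2 .$$
The part $m_2$ contributes $\cO(\kappa^{-2}Z^2)$ to $\mathcal D$ and to $\Theta$. For the scalar $m_1$ we use
$$\int_{r<1/\kappa}k(r)r^2\min\{1,(\zeta\cdot z)^2\}(\zeta_0\cdot\theta)^2(\zeta_0\cdot\theta^\perp)^2dz\ge c\min\{1,\kappa^{-2}|\zeta|^2\}.$$
Thus $\mathcal D\ge c\,\Theta-C\kappa^{-2}Z^2$. For small $\eps$, Young's inequality gives
\begin{equation}\label{l1}
c\,\Theta-C\kappa^{-2}Z^2\le\int(V-W)u^2d\sigma\le C\cR .
\end{equation}

\medskip\noindent\textbf{Step 4: the kinetic term.}
Up to exponentially small terms,
$$Tu(x)=-\int k(R)J_1\,\delta u\,dz,\qquad T[u]=\frac12\iint k(R)J_0J_1(\delta u)^2dx\,dz .$$
In the first integral $k(R)J_1=k(R(p(0),z))J_0+\cO(\hat k\beta)$ and $\delta u=z\cdot\nabla u(x)+\cO(u_2)$. The product of the leading terms is odd in $z$. Therefore $|Tu|\le C\int\hat k\,\sd\,dz$, and (\ref{basic}) gives
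\begin{equation}\label{l4}
\|Tu\|\le CZ .
\end{equation}

For the second integral put $\Psi(s)=b(p(s),z)u'(s)$. By (\ref{frozen}), $\iint\|\Psi\|_*^2=\|\nabla_\Gamma u\|^2+\cO(\kappa^{-2}Z^2)$. As in Step 3,
$$\|\Psi-\bar\Psi\|_*\le C\hat k^{1/2}\sd,\qquad \bar\Psi=b(\bar p,z)\,\delta u+\cO\big(\hat k^{1/2}(\beta^2u_1+\beta u_2)\big).$$
Hence $\|\Psi\|_*^2=b(\bar p,z)^2(\delta u)^2+\cO(\hat k\sd^2)$. On the other hand,
$$J_0J_1=J(\bar p)^2+\bar p\cdot\big(p(0)+p(1)-2\bar p\big)+\cO(\beta^2).$$
By (\ref{trap}) and (\ref{err}), $T[u]-\|\nabla_\Gamma u\|^2=I+\cO(\kappa^{-2}Z^2)$, where
$$I=\iint U(x,z)\cdot\int_0^1(2s-1)\,a(x+sz)z\,ds\,dx\,dz,\qquad U=\tfrac12k(R)\,\bar p\,(\delta u)^2 .$$
Translate $x$ so that the shift falls on $U$, and use $\int_0^1(2s-1)\,ds=0$. This gives
$$|I|\le\iint|a(x)z|\int_0^1|(z\cdot\nabla_xU)(x-sz,z)|\,ds\,dx\,dz\le\iint\|\xi\|_*\,|z\cdot\nabla_xU|\,dx\,dz .$$
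Since $z\cdot\nabla_x\bar p=\bar\xi$ and $z\cdot\nabla_x\delta u=\overline{u''}$, we have $|z\cdot\nabla_xU|\le C\hat k\,u_1\sd$. So $|I|\le C\langle\sd^2\rangle$, and
\begin{equation}\label{l5}
\big|T[u]-\|\nabla_\Gamma u\|^2\big|\le C\kappa^{-2}Z^2 .
\end{equation}

\medskip\noindent\textbf{Step 5: summation over the charts.}
Now let $u\in D(L)$ and $Z=\|(L+1)u\|$. The expressions $\int(V-W)u^2$, $\|Wu\|^2$, $\Omega_\ell[u]$ and $\int|A|^2|uv|$ are exactly the sums of the same expressions for $\chi_iu$ and $\chi_iv$. Thus (\ref{e1})--(\ref{e3}) follow from (\ref{l1}), (\ref{l2}), (\ref{l3}), (\ref{equiv}), the Schwarz inequality and Lemma~\ref{hardy}(c).

The kernel of $T$ has range one, so the supports of the functions $T(\chi_i^2u)$ have bounded overlap. Hence (\ref{l4}) gives $\|Tu\|\le CZ$. For the same reason
$$((T-L)u,g)=\sum_i(T-L)[\tilde\chi_iu,\chi_i^2g],$$
where the bracket denotes the symmetric bilinear form. The polarized version of (\ref{l5}) and Lemma~\ref{hardy}(c) now give (\ref{e4}). \rule{0.5em}{0.5em}

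\end{document}
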